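\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\mypar#1{\smallskip\noindent\textbf{#1}}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\E{\mathbb E}
\def\HH{\mathcal H}\def\JJ{\mathcal J}\def\XX{\mathcal X}\def\EE{\mathcal E}
\def\ba{{\bf a}}\def\bb{{\bf b}}\def\bc{{\bf c}}\def\be{{\bf e}}\def\bu{{\bf u}}
\def\bv{{\bf v}}\def\bw{{\bf w}}\def\bx{{\bf x}}\def\by{{\bf y}}\def\bz{{\bf z}}
\def\tr{\operatorname{tr}}\def\Ext{\operatorname{Ext}}\def\conv{\operatorname{conv}}

\begin{document}
\title{Sperner's Colorings and the Set Where $j$ Colors Meet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set $S_j$ where at least $j$ colors meet in a Sperner-admissible partition of the regular simplex $\Delta_k$ into $k$ parts. Mirzakhani and Vondr\'ak proved that the Voronoi partition minimizes the area of $S_2$, and asked how small $S_j$ can be for larger $j$.

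First, we prove a sharp inequality of Brunn--Minkowski type: for all $k$, $j$ and $\epsilon$, the Voronoi partition minimizes the volume of $(1-\epsilon)S_j+\epsilon\Delta_k$.

Second, we bound the volume of the orthogonal projections of $\Delta_k$, in every dimension.

Finally, we show that the infimum of the $(k-j)$-dimensional volume of $S_j$ is $\frac1{(k-j)!}\sqrt{k/P}$, where $P$ is the largest product of $r=k-j+1$ positive integers with sum $k$. We prove this when $j\le k/2+1$, when $r$ divides $k$, and when $k/r$ exceeds an absolute constant. In the other cases we prove it up to a factor of $e^{r/64}$. For this measure, the Voronoi partition is not optimal when $2<j<k$.
\end{abstract}

\section{Introduction}

Color the simplex with $k$ vertices so that color $i$ stays away from the facet opposite vertex $i$. The Knaster--Kuratowski--Mazurkiewicz Lemma \cite{KKM}, the continuous form of Sperner's Lemma, says that all $k$ colors meet somewhere. At the other extreme, Mirzakhani and Vondr\'ak \cite[Theorem 1]{MV} showed that in the regular simplex, the set where two colors meet has area at least $\sqrt{k/2}/(k-2)!$, the value attained by the Voronoi partition. They asked for the least volume of the set where $j$ colors meet. The discrete form of their question is repeated in \cite[Open Problem 2.8]{DGMM}. Another of their questions was settled by Papaz and Joji\'c \cite{PJ}, but we know of no sharp volume bound for the range $2<j<k$.

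This paper extends the theorem of \cite{MV} to larger $j$. The answer depends on how the set is measured. If we thicken it by a small copy of the simplex, the Voronoi partition is always optimal. If we take its ordinary volume, a single flat section of the simplex does better. For instance, when $k\ge 2j-2$ the optimum is $\sqrt{k/2^{j-1}}/(k-j)!$, whereas the Voronoi partition gives $\sqrt{k/j}/(k-j)!$.

There are two new difficulties when $j>2$. The colors can wind many times around the set where they meet, so arguments that add up degrees count this set with multiplicity. We avoid this by bounding the dimension of a space of polynomials. This is in the spirit of Karasev's toric proofs of covering theorems \cite{Kar}, and the resulting inequality resembles Gromov's waist inequalities (see \cite{AHK}).

The second difficulty is that the Euclidean constant involves the largest $(j-1)$-dimensional projection of the regular simplex, which Filliman \cite{Fil} determined only for certain dimensions. Our bounds on projections parallel those for sections of the cube, due to Ball \cite{Ball} and recently completed by Vu Khac Ky \cite{Vu}. We borrow ideas from \cite{Vu} and from Ivanov's theorem on the cross-polytope \cite{Iv}, and indicate where we do so.

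We fix notation in Section~\ref{sec:prelim} and put Sperner's Lemma in a convenient form in Section~\ref{sec:sperner}. Our results are stated and proved in Sections~\ref{sec:span}--\ref{sec:volume}. Section~\ref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2\le j\le k$, and
$$m=j-1,\qquad n=k-j,\qquad r=n+1=k-m.$$
Let $\Delta_k=\conv(\be_1,\dots,\be_k)$, and let $\Delta_I=\conv(\be_i:i\in I)$ for $I\subseteq[k]$. For $\ba\in\ZZ_+^k$ we write $|\ba|=\sum a_i$, and $V_{k,N}=\{\ba\in\ZZ_+^k:|\ba|=N\}$. We denote $d$-dimensional volume by $\mu_d$, lower Minkowski content by $\mu_d^-$, and Hausdorff measure by $\HH^d$, all normalized to agree on polyhedra. Thus $\mu_{k-1}(\Delta_k)=\sqrt k/(k-1)!$.

\begin{definition}
A \emph{KKM cover} is a $k$-tuple of closed sets $A_i\subseteq\Delta_k$ such that every $\bx\in\Delta_k$ lies in some $A_i$ with $x_i>0$. It is a \emph{Sperner-admissible partition} if, in addition, the $A_i$ have disjoint interiors and $x_i>0$ on all of $A_i$. We write $S_j$ for the compact set of points lying in at least $j$ of the $A_i$.
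\end{definition}

The \emph{Voronoi partition} is given by $A_i=\{\bx:x_i=\max_l x_l\}$. A labeling $\ell$ of the vertices of a simplicial subdivision is \emph{Sperner-admissible} if $v_{\ell(\bv)}>0$ for each vertex $\bv$.

\mypar{Balanced products.}
Let $P(k,r)$ be the largest product of $r$ positive integers with sum $k$. For an integer $s\ge1$, put
$$L_s(k,r)=s^r(1+1/s)^{k-sr}.$$
If $sr\le k\le(s+1)r$, then $P(k,r)=L_s(k,r)$. In particular $P(k,r)=2^m$ when $k\ge 2j-2$. Comparing the logarithm with its chord over $[s,s+1]$ gives
\begin{equation}\label{eq:chord}
(k/r)^r\le\begin{cases} e^{r/(8s^2)}L_s(k,r)&\text{if } sr<k<(s+1)r,\\ L_s(k,r)&\text{otherwise.}\end{cases}
\end{equation}

\section{Sperner's Lemma for chains}\label{sec:sperner}

Sperner's Lemma states that in an admissibly labeled subdivision, each face $\Delta_I$ contains an odd number of simplices whose vertices are labeled bijectively by $I$. We need to record how the simplices with at least $j$ colors connect these to one another. Chains have coefficients in the algebraic closure $\FF$ of the field with two elements, so there are no signs.

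For $J\subseteq I\subseteq[k]$, let $Q(J,I)$ be the face of the cube $[0,1]^k$ on which $y_i=1$ for $i\in J$ and $y_i=0$ for $i\notin I$. The faces with $|J|\ge j$ form a complex $\mathcal Q$, with
$$\partial Q(J,I)=\sum_{i\in I\setminus J}\big(Q(J,I-i)+Q(J+i,I)\big).$$
For $I_0\subseteq[k]$, the subcomplex of faces with $I\subseteq I_0$ is either empty or star-shaped about the vertex $Q(I_0,I_0)$.

Given a labeled subdivision $T$, let $T_j$ be the subcomplex formed by the cells with at least $j$ colors and their faces.

\begin{lemma}\label{lem:chain}
For every Sperner-admissible labeling there is an augmentation-preserving chain map $\phi:C_*(\mathcal Q)\to C_*(T_j)$ such that $\phi(Q(J,I))$ is supported in $\Delta_I$.
\end{lemma}

\begin{proof}
Let $z_I$ be the sum of the top-dimensional simplices of $T$ in $\Delta_I$. Let $\alpha_J$ be the cochain indicating the simplices labeled bijectively by $J$. Then $\partial z_I=\sum_{i\in I}z_{I-i}$ and $\delta\alpha_J=\sum_{i\notin J}\alpha_{J+i}$. Order the vertices of $T$ and define $\phi$ by the cap product,
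$$\phi(Q(J,I))=z_I\frown\alpha_J.$$
This chain consists of faces of simplices in $\Delta_I$ that carry all the colors of $J$. By admissibility, $z_{I'}\frown\alpha_{J'}=0$ unless $J'\subseteq I'$. So the rule $\partial(z\frown\alpha)=\partial z\frown\alpha+z\frown\delta\alpha$ shows that $\phi$ is a chain map. By Sperner's Lemma, $\phi(Q(I,I))$ is a sum of an odd number of vertices.
\end{proof}

\section{The Simplex-Lattice Spanning Lemma}\label{sec:span}

We identify $\ba\in\ZZ^k_+$ with the monomial $X^{\ba}$ in $R=\FF[X_1,\dots,X_k]$. Fix distinct nonzero $\omega_1,\dots,\omega_k\in\FF$ and set
$$l_t=\sum_i\omega_i^{t-1}X_i\quad(1\le t\le m),\qquad \bar R=R/(l_1,\dots,l_m).$$
By the Vandermonde determinant, a nonzero common zero of the $l_t$ has at least $j$ nonzero coordinates. The ring $\bar R$ is a polynomial ring in $r$ variables, so its part of degree $N$ has dimension $\dim\bar R_N=\binom{N+n}n$.

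\begin{proposition}[Spanning Lemma]\label{prop:span}
Let $T$ be a subdivision of $\Delta_k$ with a Sperner-admissible labeling. To each vertex $\bv$ assign $\ba(\bv)\in\ZZ_+^k$, with $a_i(\bv)=0$ whenever $v_i=0$. Let $\ba(\sigma)$ be the coordinatewise maximum over the vertices of $\sigma$, and suppose that $|\ba(\sigma)|\le N$ for all $\sigma\in T_j$. Then $\bar R_N$ is spanned by the monomials of degree $N$ that are divisible by $X^{\ba(\bv)}$ for some vertex $\bv$ of $T_j$.
\end{proposition}

The proof turns Lemma~\ref{lem:chain} into a map of free complexes, by the construction of Bayer and Sturmfels \cite{BS}. We then follow the last term of a Koszul complex, as one does with Hochster's canonical element \cite{Ho}. We use one consequence of graded local duality \cite[Section 3.6]{BH}: for graded $\bar R$-modules $\mathcal M$ of finite length, there is a natural isomorphism
\begin{equation}\label{eq:dual}
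\Ext^r_{\bar R}(\mathcal M,\bar R)_{-N-r}\cong \operatorname{Hom}_\FF(\mathcal M_N,\FF).
\end{equation}

\begin{proof}
Let $t\ge1$ bound all the $a_i(\bv)$. Label $Q(J,I)$ by the monomial $\prod_{i\in I}X_i^t$, and label $\sigma\in T_j$ by $X^{\ba(\sigma)}$. Homogenizing the augmented chain complexes of $\mathcal Q$ and $T_j$ gives free complexes $E_\bullet$ and $F_\bullet$. That is, the term in position $0$ is $R$, each $p$-cell gives a generator in position $p+1$ with the multidegree of its label, and the boundary maps are multiplied by the monomials that make them preserve multidegree.

In multidegree $\bb$, the complex $E_\bullet$ is the augmented chain complex of the faces with $I\subseteq\{i:b_i\ge t\}$. This subcomplex is empty or contractible, so $E_\bullet$ is exact in positive positions. The label of a simplex in $\Delta_I$ divides $\prod_{i\in I}X_i^t$. Hence $\phi$ homogenizes to a graded chain map $E_\bullet\to F_\bullet$ that is the identity on $R$.

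Let $h_j,\dots,h_k$ be the elementary symmetric polynomials of degrees $j,\dots,k$ in $X_1^t,\dots,X_k^t$. They lie in the image of $E_1\to R$. By exactness, their Koszul complex $K_\bullet$ has a graded chain map to $E_\bullet$ that is the identity on $R$. Composing and tensoring with $\bar R$ gives $\bar K_\bullet\to\bar F_\bullet$.

If a point has exactly $p\ge j$ nonzero coordinates, then $h_p$ does not vanish there. So the $r$ forms $h_j,\dots,h_k$ are a system of parameters of $\bar R$, and $\bar K_\bullet$ is a free resolution of the finite-length module $\bar R/(h)$.

Let $\mathfrak b\subseteq\bar R$ be generated by the image of $\bar F_1$ and all forms of degree greater than $N$. We must show that $(\bar R/\mathfrak b)_N=0$. Let $G_\bullet$ be a graded free resolution of $\bar R/\mathfrak b$ with $G_0=\bar R$. The identity of $\bar R$ lifts to a graded chain map $\bar F_\bullet\to G_\bullet$, and the composite $\bar K_\bullet\to G_\bullet$ lifts the surjection $\bar R/(h)\to\bar R/\mathfrak b$. The map it induces on $\Ext^r$ therefore factors as
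$$\Ext^r(\bar R/\mathfrak b,\bar R)\to H^r\big(\operatorname{Hom}(\bar F_\bullet,\bar R)\big)\to\Ext^r(\bar R/(h),\bar R).$$
By \eqref{eq:dual}, the composite is injective in degree $-N-r$. The middle term vanishes in this degree, because $\bar F_r$ is generated in degrees at most $N$. So the first term vanishes there too, and \eqref{eq:dual} gives $(\bar R/\mathfrak b)_N=0$.
\end{proof}

We now pass to covers. For $U\subseteq\Delta_k$, let $\XX_N(U)\subseteq R_N$ be the span of the monomials $X^{\bb}$ with $\bb/N\in U$, and let $\bar\XX_N(U)$ be its image in $\bar R_N$. Call a continuous map $f:\Delta_k\to\Delta_k$ \emph{face-preserving} if $f_i(\bx)=0$ whenever $x_i=0$.

\begin{lemma}\label{lem:cover}
Consider a KKM cover and a face-preserving map $f$. If $U$ is a neighborhood of $f(S_j)$ in $\Delta_k$, then $\bar\XX_N(U)=\bar R_N$ for all large $N$.
\end{lemma}

\begin{proof}
Let $U$ contain the $2\delta$-neighborhood of $f(S_j)$, and let $N>4k/\delta$. Take a subdivision $T$, and label each vertex $\bv$ by an index $i$ with $\bv\in A_i$ and $v_i>0$. If $T$ is fine enough, each $f_i$ varies by at most $1/N$ on each cell. By compactness, we can also arrange that $f$ maps $T_j$ to within $\delta$ of $f(S_j)$.

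Put $a_i(\bv)=\lfloor(N-k)f_i(\bv)\rfloor$. Then $|\ba(\sigma)|\le N$ and $|\ba(\bv)|\ge N-2k$. If $\bb\in V_{k,N}$ and $\bb\ge\ba(\bv)$, then $\|\bb/N-f(\bv)\|_1\le4k/N<\delta$. Now apply Proposition~\ref{prop:span}.
\end{proof}

\begin{lemma}\label{lem:growth}
For $U\subseteq\Delta_k$ and integers $N\ge1$, $t\ge0$,
$$\big|V_{k,N+t}\cap(NU+t\Delta_k)\big|\ \ge\sum_{\alpha\in\ZZ_+^m,\ |\alpha|\le t}\dim\big(\bar\XX_N(U)\,\bar R_{t-|\alpha|}\big).$$
\end{lemma}

\begin{proof}
The left side is at least the dimension of $\XX_N(U)R_t$. Filter $R$ by the powers of the ideal $(l_1,\dots,l_m)$. The associated graded ring is the polynomial ring $\bar R[l_1,\dots,l_m]$. The associated graded space of $\XX_N(U)R_t$ contains the direct sum of the spaces $l^\alpha\bar\XX_N(U)\bar R_{t-|\alpha|}$.
\end{proof}

\section{Partitions with the smallest neighborhood of $S_j$}\label{sec:thick}

Our first theorem holds with no restriction on the parameters and no regularity assumption on the sets. For $j=2$, its right side is $1-(1-\epsilon)^{k-1}$, the quantity produced by the shrinking argument of \cite{MV}.

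\begin{theorem}\label{thm:BM}
For every KKM cover of $\Delta_k$, every $2\le j\le k$ and every $\epsilon\in(0,1)$,
$$\frac{\mu_{k-1}\big((1-\epsilon)S_j+\epsilon\Delta_k\big)}{\mu_{k-1}(\Delta_k)}\ \ge\ \sum_{t=j-1}^{k-1}\binom{k-1}t\epsilon^t(1-\epsilon)^{k-1-t}.$$
Equality holds for the Voronoi partition.
\end{theorem}

We count lattice points as follows. If $Y$ is a compact subset of a hyperplane $\sum x_i=\text{const}$, then the number of integer points with a given coordinate sum within distance $O(1)$ of $NY$ is at most
\begin{equation}\label{eq:count}
\big(\mu_{k-1}(Y)/\sqrt k+o(1)\big)N^{k-1}\qquad(N\to\infty).
\end{equation}

\begin{proof}
For a uniform point $\by\in\Delta_k$, the sum $y_1+\dots+y_m$ is distributed as the $m$-th smallest of $k-1$ independent uniform numbers in $[0,1]$. So the right side of the theorem equals $\Pr[y_1+\dots+y_m\le\epsilon]$.

Let $U$ be a compact neighborhood of $S_j$. For large $q$, put $t=\lfloor\epsilon q\rfloor$ and $N=q-t$. By Lemma~\ref{lem:cover}, the sum in Lemma~\ref{lem:growth} equals $\sum_{|\alpha|\le t}\dim\bar R_{q-|\alpha|}$. This is the number of $\bb\in V_{k,q}$ with $b_1+\dots+b_m\le t$. Divide by $|V_{k,q}|$, let $q\to\infty$ and use \eqref{eq:count}. We obtain the inequality with $U$ in place of $S_j$. Now shrink $U$ to $S_j$.

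For the Voronoi partition, $S_j$ consists of the points whose largest coordinate is attained at least $j$ times. By symmetry, consider the chamber $x_1\ge\dots\ge x_k$. A point $\bx$ lies in $(1-\epsilon)S_j+\epsilon\Delta_k$ exactly when it dominates a point of $(1-\epsilon)S_j$, that is, when $\sum_i\min(x_i,x_j)\ge1-\epsilon$. The substitution $y_i=i(x_i-x_{i+1})$, with $x_{k+1}=0$, maps the chamber linearly onto $\Delta_k$. It turns this condition into $y_1+\dots+y_m\le\epsilon$.
\end{proof}

\section{Largest projections of the simplex}\label{sec:proj}

Thickening a flat $n$-dimensional piece by $\epsilon\Delta_k$ multiplies its volume, to leading order, by the volume of the projection of $\epsilon\Delta_k$ on its normal space. So let $\Lambda/m!$ be the largest volume of an orthogonal projection of $\Delta_k$ onto an $m$-dimensional subspace of $\{\sum x_i=0\}$.

\begin{theorem}\label{thm:proj}
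We have (a) $\Lambda^2\le2^m$ and (b) $\Lambda^2\le(k/r)^r$. Moreover, (c) there is an absolute constant $C$ such that $\Lambda^2\le P(k,r)$ whenever $k\ge Cr$.
\end{theorem}

It is convenient to enlarge the problem. Let $W$ be an $r\times k$ matrix of rank $r$ with columns $\bw_i$. A \emph{basis} is an $r$-set $J$ with $\det W_J\ne0$. Its \emph{cone} consists of the $\bc\in\RR^k$ for which some $\by\in\RR^r$ satisfies
$$\langle\bw_i,\by\rangle=c_i\quad(i\in J),\qquad\langle\bw_i,\by\rangle<c_i\quad(i\notin J).$$
A \emph{packing} is a family $\JJ$ of bases with disjoint cones. Put
$$D=\sum_{J\in\JJ}|\det W_J|,\qquad M(k,r)=\max_{W,\JJ}\ \frac{D^2}{\det WW^T}.$$
We may normalize $WW^T=I$. The maximum is attained, since the members of a packing that remain bases in a limit still form a packing.

Complete a normalized $W$ to an orthogonal matrix by an $m\times k$ matrix $V$ with columns $\bv_i$. With $I=[k]\setminus J$, we have $|\det W_J|=|\det V_I|$, and the cone of $J$ is the preimage under $V$ of the open cone spanned by $\{\bv_i:i\in I\}$. A projection of $\Delta_k$ as above has the form $\conv(\bv_1,\dots,\bv_k)$ for such a $V$, with $\sum\bv_i=0$. Triangulating its boundary and coning from the origin gives a packing for which $D$ is $m!$ times its volume. Thus $\Lambda^2\le M(k,r)$, and we will bound $M(k,r)$.

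\begin{proof}[Proof of (a)]
As in Ivanov's proof \cite{Iv}, we measure the disjoint cones with a round object. Let $Z$ be the image under $V$ of $\{\bx\ge0:\|\bx\|\le1\}$, and let $\beta_m$ be the volume of the unit ball in $\RR^m$. The part of $Z$ in the cone spanned by $V_I$ has volume at least $2^{-m}\beta_m|\det V_I|$. So $\mu_m(Z)\ge2^{-m}\beta_mD$.

The support function of $Z$ satisfies $h(\by)^2=\sum_i\langle\bv_i,\by\rangle_+^2$, and therefore $h(\by)^2+h(-\by)^2=\|\by\|^2$. Hence its mean $\bar h$ on the unit sphere is at most $2^{-1/2}$. Urysohn's inequality $\mu_m(Z)\le\beta_m\bar h^m$ gives $D\le2^{m/2}$.
\end{proof}

\begin{proof}[Proof of (b)]
Take a normalized maximizer and discard any zero columns. Choose $J\in\JJ$ at random with probability $|\det W_J|/D$. Multiplying a column by a positive number preserves packings. Differentiating with respect to this number gives
$$\Pr[i\in J]=\|\bw_i\|^2=:p_i.$$
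With $\bu_i=\bw_i/\sqrt{p_i}$, we have $\sum p_i\bu_i\bu_i^T=I$ and $\sum p_i=r$.

Let $\varphi$ and $\Psi$ be the standard normal density and upper tail, and let $H=\log(\varphi/\Psi)$. Choose independent $\xi_i$ with $\Pr[\xi_i>x]=\Psi(x)^{p_i}$, and put $c_i=\sqrt{p_i}\,\xi_i$. The density of $\xi_i$ is $p_ie^H\Psi^{p_i}$. Writing $y_i=\langle\bu_i,\by\rangle$, the probability that $\bc$ lies in the cone of a given $J$ is
$$|\det W_J|\prod_{i\in J}\sqrt{p_i}\ \int_{\RR^r}\prod_{i\in J}e^{H(y_i)}\prod_{i}\Psi(y_i)^{p_i}\,d\by .$$
Here $\Psi=\varphi e^{-H}$, and $\prod_i\varphi(y_i)^{p_i}$ is the density of a standard Gaussian vector $G$ in $\RR^r$. So the integral equals $e^{\Gamma_J}$, where
$$\Gamma_J=\log\E_G\,e^{\Xi_J(G)},\qquad\Xi_J(\by)=\sum_i(1_{i\in J}-p_i)H(\langle\bu_i,\by\rangle).$$
The cones are disjoint, so these probabilities sum to at most $1$. Jensen's inequality over the random $J$ gives
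\begin{equation}\label{eq:entropy}
\log M(k,r)=\log D^2\le\sum_ip_i\log\frac1{p_i}-2\,\E\,\Gamma_J.
\end{equation}
Each $\langle\bu_i,G\rangle$ is standard normal and $\sum_i(1_{i\in J}-p_i)=0$. Hence $\Gamma_J\ge\E_G\Xi_J(G)=0$. By concavity, the sum in \eqref{eq:entropy} is at most $r\log(k/r)$.
\end{proof}

For (c), we show that the term $\E\Gamma_J$ pays for rounding $k/r$ to integers. The plan is the one used by Vu Khac Ky \cite{Vu} for the cube: confine the $p_i$ between consecutive reciprocals, replace one vector by a copy of another, and compare both sides with the angular defect
$$\EE=\sum_{i,l}p_ip_l\gamma_{il}^2(1-\gamma_{il}^2),\qquad\gamma_{il}=\langle\bu_i,\bu_l\rangle.$$
The deficit in \eqref{eq:entropy} is different from the one in \cite{Vu}, and Steps 2 and 3 below are specific to it.

Three more operations preserve packings.
\begin{itemize}
\item \emph{Delete} column $i$, together with the bases containing it. A common point of two new cones extends to a common point of the old ones, by taking $c_i$ large.
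\item \emph{Duplicate} column $i$ as $i'$, adding $J-i+i'$ for each $J\ni i$. To compare the cones with the old ones, replace the pair $c_i,c_{i'}$ by its minimum.
\item \emph{Contract} column $i$: project the other columns to $\bw_i^\perp$, and keep $J-i$ for each $J\ni i$. The new cones are the slices $c_i=0$ of the old ones.
\end{itemize}

\begin{proof}[Proof of (c)]
We show that if $s$ exceeds an absolute constant, then $M(k,r)\le L_s(k,r)$ for all $k\ge r$. Taking $s=\lfloor k/r\rfloor$ then proves (c).

Suppose not. Take the least $r$ for which this fails, and for this $r$ choose $k$ maximizing $M(k,r)/L_s(k,r)$. By (b) and \eqref{eq:chord}, failure requires $sr<k<(s+1)r$, so such a $k$ exists and $r\ge2$. Take a normalized maximizer, with the notation above.

\mypar{Step 1: consequences of maximality.}
Duplicating column $i$ multiplies both $D$ and $\det WW^T$ by $1+p_i$. Deleting it multiplies both by $1-p_i$. The choice of $k$ therefore gives
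$$\frac1{s+1}\le p_i\le\frac1s\qquad\text{for all }i\in[k].$$
For $i\ne l$, put $\pi_{il}=\Pr[i,l\in J]$ and $d_{il}=p_ip_l(1-\gamma_{il}^2)$, and suppose $x=p_i-p_l\ge0$. Deleting $l$ and then duplicating $i$ multiplies $D$ by $1+x-\pi_{il}$ and $\det WW^T$ by $1+x-d_{il}$. Hence
$$1+x-\pi_{il}\le\sqrt{1+x-d_{il}}\le1+(x-d_{il})/2,$$
and $\pi_{il}\ge d_{il}/2$.

Let $B=\sum_{i\in J}\bu_i\bu_i^T-I$. It has the same spectrum as the Gram matrix of $(\bu_i)_{i\in J}$ with its diagonal replaced by zeros. So
\begin{equation}\label{eq:B2}
\E\tr B^2=\sum_{i\ne l}\pi_{il}\gamma_{il}^2\ge\EE/2.
\end{equation}

\mypar{Step 2: $\E\tr B^3=O(\EE)$.}
Fix $i$, and contract it. The projected columns $\bw_l'$ satisfy $\sum_l\bw'_l\bw_l'^T=I$ and $\|\bw_l'\|^2=p_l(1-\gamma_{il}^2)=:p_l'$. By the minimality of $r$,
$$\frac{M(k-1,r-1)}{D^2}\le\frac{L_s(k-1,r-1)}{L_s(k,r)}\le\frac es\le9p_i.$$
Scale the columns $\bw'_l$ by $\lambda_l\ge0$, and use $\det X\le e^{\tr(X-I)}$ for positive semidefinite $X$. This gives
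$$\E\Big[1_{i\in J}\prod_{l\in J-i}\lambda_l\Big]\le3p_i\exp\Big(\frac12\sum_lp_l'(\lambda_l^2-1)\Big).$$
Given real numbers $x_l$, put $a=\sum p_l'x_l$ and $b=\sum p_l'x_l^2$. Taking $\lambda_l=|1+\zeta x_l|$ shows that the polynomial $\E[1_{i\in J}\prod_{l\in J-i}(1+\zeta x_l)]$ is bounded in modulus by $3p_i\exp(|a||\zeta|+b|\zeta|^2/2)$ for all $\zeta\in\mathbb C$. Cauchy's estimate on the circle $|\zeta|=(a^2+b)^{-1/2}$ bounds its coefficient of $\zeta^2$:
$$\E\Big[1_{i\in J}\sum_{\{l,l'\}\subseteq J-i}x_lx_{l'}\Big]\le3e^{3/2}p_i(a^2+b).$$
(If $a^2+b=0$, the polynomial is bounded and hence constant.)

Apply this with $x_l=\gamma_{il}\langle\bu_l,\bz\rangle$, and sum over $\bz$ in an orthonormal basis of $\RR^r$. Put $\EE_i=\sum_lp_l'\gamma_{il}^2$, so that $\EE=\sum p_i\EE_i$. The terms $b$ add up to $\EE_i$. The terms $a^2$ add up to $\|\sum_lp_l'\gamma_{il}\bu_l\|^2$, which is at most $\EE_i$ because $W$ has operator norm $1$. The products $x_lx_{l'}$ add up to $\gamma_{il}\gamma_{ll'}\gamma_{l'i}$. Summing over $i$, we get $\E\tr B^3\le12e^{3/2}\EE$.

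\mypar{Step 3: $\E\Gamma_J\ge c\,\EE$ for an absolute constant $c>0$.}
Fix $J$ and put $B'=B(B+2I)^{-1}$. Since $B\succeq-I$, we have $\|B'\|\le1$. Let $Y$ be a centered Gaussian vector with covariance $I-\epsilon B'$, where $0<\epsilon\le1/2$. By Jensen's inequality, $\Gamma_J$ is at least $\E_Y\Xi_J(Y)$ minus the relative entropy of $Y$ with respect to $G$. This entropy is at most $\epsilon^2\tr B'^2\le\epsilon^2\tr BB'$.

For a standard normal $g$, the function $F(v)=\E H(\sqrt v\,g)$ is smooth on $(0,\infty)$. Moreover $F'(1)=\frac12\E[gH'(g)]<0$, because $H'(x)=\E[g-x\mid g>x]$ is strictly decreasing. With $b_i=\langle\bu_i,B'\bu_i\rangle$, Taylor's formula gives
$$\E_Y\Xi_J(Y)\ge|F'(1)|\,\epsilon\sum_i(1_{i\in J}-p_i)b_i-O(\epsilon^2)\sum_i(1_{i\in J}+p_i)b_i^2.$$
The first sum equals $\tr BB'$. The second is at most $\tr B'^2(B+2I)=\tr BB'$. Choosing a small absolute $\epsilon$, we find that $\Gamma_J$ is at least a positive absolute constant times $\tr BB'$. By Cauchy--Schwarz over the eigenvalues and over $J$,
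$$\E\tr BB'\ge\frac{(\E\tr B^2)^2}{\E\tr B^3+2\,\E\tr B^2}.$$
The claim follows from \eqref{eq:B2} and Step 2. (It is trivial if $\EE=0$.)

\mypar{Step 4: the cost of rounding.}
The chord of $p\log(1/p)$ over $[\frac1{s+1},\frac1s]$ is $\psi(p)=p\log s+(1-sp)\log(1+1/s)$, and $\sum\psi(p_i)=\log L_s(k,r)$. Put $z_l=s+1-1/p_l\in[0,1]$. Bounding the second derivative gives
$$p_l\log\frac1{p_l}-\psi(p_l)\le\frac{s+1}2\Big(p_l-\frac1{s+1}\Big)\Big(\frac1s-p_l\Big)\le\frac{p_lz_l(1-z_l)}{2s^2}.$$
For each $i$, the weights $p_l\gamma_{il}^2$ sum to $1$. Under these weights, $z_l$ has mean $\bar z_i=s+1-\sum_l\gamma_{il}^2$. A sum of independent Bernoulli variables with means $\gamma_{il}^2$ is integer-valued with mean $s+1-\bar z_i$, so its variance is at least $\bar z_i(1-\bar z_i)$. Using the concavity of $z(1-z)$, we obtain
\begin{align*}
\sum_lp_lz_l(1-z_l)&=\sum_ip_i\sum_lp_l\gamma_{il}^2z_l(1-z_l)\le\sum_ip_i\bar z_i(1-\bar z_i)\\
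&\le\sum_ip_i\sum_l\gamma_{il}^2(1-\gamma_{il}^2)\le(s+1)\EE.
\end{align*}
Now \eqref{eq:entropy} and Step 3 give $\log M(k,r)\le\log L_s(k,r)+(1/s-2c)\EE$. This is a contradiction once $s\ge1/(2c)$.
\end{proof}

\section{Volume-minimizing partitioning of the simplex}\label{sec:volume}

We come to the extension of \cite[Theorem 1]{MV}, which is the case $j=2$ below, for Minkowski content.

\begin{theorem}\label{thm:volume}
Let $2\le j<k$ and $r=k-j+1$. Suppose that $j\le k/2+1$, or that $r$ divides $k$, or that $k\ge Cr$ with $C$ as in Theorem~\ref{thm:proj}. Then every KKM cover of $\Delta_k$ satisfies
$$\min\big\{\HH^{k-j}(S_j),\ \mu^-_{k-j}(S_j)\big\}\ \ge\ \frac1{(k-j)!}\sqrt{\frac k{P(k,r)}}.$$
In the remaining cases, the inequality holds with the right side multiplied by $e^{-r/(16s^2)}$, where $s=\lfloor k/r\rfloor\ge2$.

For all $2\le j<k$, the displayed value is attained by a KKM cover, and is approached by Sperner-admissible partitions.
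\end{theorem}

For comparison, the set $S_j$ of the Voronoi partition is the union of the cones from the center over the corresponding sets in the facets. The pyramid induction of \cite[Lemma 2]{MV}, started at $k=j$, gives it volume $\sqrt{k/j}/(k-j)!$. When $2<j<k$ we have $P(k,r)\ge2(j-1)>j$, so this is not optimal.

We begin with the construction.

\begin{lemma}\label{lem:blocks}
Partition $[k]$ into nonempty blocks $B_1,\dots,B_r$, and let $S$ be the set of points of $\Delta_k$ that are constant on each block. Then
$$\mu_n(S)=\frac1{n!}\sqrt{\frac{k}{|B_1|\cdots|B_r|}},$$
and some KKM cover has $S_j=S$. There are also Sperner-admissible partitions for which $S_j$ is a polyhedron of $n$-volume arbitrarily close to $\mu_n(S)$.
\end{lemma}

\begin{proof}
The set $S$ is a simplex whose vertices are orthogonal vectors of lengths $|B_t|^{-1/2}$, which gives its volume. For $i\in B_t$, put $g_i(\bx)=x_i-\min_{l\in B_t}x_l$. At most $k-r=j-1$ of the $g_i$ are positive at any point, and all of them vanish exactly on $S$. So the sets $A_i=\{g_i=\max_lg_l\}$ form a KKM cover with $S_j=S$, and their pairwise intersections have measure zero.

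To move $A_i$ off the facet $x_i=0$, take $0<\eta<1/k$ and generic $c_i\in(0,1)$. Replace $g_i$ by
$$\tilde g_i=g_i-(\eta-x_i)_++c_i\chi,\qquad\chi=\max_l(\eta-x_l)_+.$$
If $x_i=0$ then $\tilde g_i<0$, while $\tilde g_l\ge0$ for a largest coordinate $x_l$. So $x_i>0$ on the new $A_i$. Nothing changes where $\chi=0$.

Cut the region $\chi>0$ into $O_k(1)$ convex pieces on which all these functions are affine. On each piece, a tie among the indices of a set $J$ prescribes the values $c_l-c_i$ for $|J|-1$ ratios of affine functions. For generic $c_i$, Sard's theorem shows that the tie is empty or has codimension $|J|-1$. Thus the new sets have disjoint interiors, and the part of $S_j$ with $\chi>0$ consists of $O_k(1)$ convex sets of dimension at most $n$.

At a point of this part, one of the $j$ tied indices has $g_i=0$. Since $|\tilde g_l-g_l|\le\eta$ for all $l$, it follows that $\max_l g_l\le2\eta$. Also, some coordinate is less than $\eta$. So these convex sets lie within $O_k(\eta)$ of the $(n-1)$-dimensional boundary of $S$, and their total $n$-volume is $O_k(\eta)$.
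\end{proof}

In view of Theorem~\ref{thm:proj} and \eqref{eq:chord}, Theorem~\ref{thm:volume} now follows from the next lemma.

\begin{lemma}\label{lem:lower}
For $2\le j<k$ and every KKM cover, both $\HH^n(S_j)$ and $\mu_n^-(S_j)$ are at least $\sqrt k/(n!\,\Lambda)$.
\end{lemma}

The idea is to cut $S_j$ into almost flat pieces. The monomials near each piece span a fraction of $\bar R_N$ that is controlled by its volume, and together they span everything. To remove the unrectifiable part of $S_j$, we use a theorem of Bate \cite[Theorem 1.1 and the paragraph following it]{Bate}:

\medskip\noindent
{\em If $X\subseteq\RR^k$ is compact and $S\subseteq X$ is purely $n$-unrectifiable with $\HH^n(S)<\infty$, then every $1$-Lipschitz map $X\to\RR^k$ is a uniform limit of $1$-Lipschitz maps $f_0$ with $\HH^n(f_0(S))=0$.}

\begin{proof}
For $U$ open in $\Delta_k$, let $\rho(U)=\limsup_N\dim\bar\XX_N(U)/\dim\bar R_N$. By Lemma~\ref{lem:cover}, if $f$ is face-preserving and finitely many open sets $U_i$ cover $f(S_j)$, then
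\begin{equation}\label{eq:sum}
\sum_i\rho(U_i)\ge1.
\end{equation}

\mypar{Small balls.}
If $U$ is a ball of radius $t$, all monomials in $\XX_N(U)$ are multiples of one monomial of degree at least $(1-kt)N$. Hence $\rho(U)\le(kt)^n$.

\mypar{Almost flat pieces.}
Since $\bar R$ is a domain, each of the $\binom{t+m}m$ terms in Lemma~\ref{lem:growth} is at least $\dim\bar\XX_N(U)$. Taking $t=\lfloor\epsilon N\rfloor$ and using \eqref{eq:count}, we get for every $\epsilon>0$
$$\rho(U)\le\frac{m!\,n!}{\sqrt k\,\epsilon^m}\ \mu_{k-1}(\overline U+\epsilon\Delta_k).$$
Let $Y\subseteq\Delta_k$ be a compact subset of a $\kappa$-Lipschitz graph over an $n$-plane $\Pi$, all inside the hyperplane $\sum x_i=1$, with $\kappa\le1$. Translate $\Delta_k$ so that its center is the origin; this does not change volumes.

Each slice of $Y+\epsilon\Delta_k$ perpendicular to $\Pi$ lies within $\kappa\epsilon$ of a translate of the projection of $\epsilon\Delta_k$ on the normal space. So it has volume at most $\epsilon^m(\Lambda+O_k(\kappa))/m!$. The slice is empty unless it lies over the $\epsilon$-neighborhood of the projection of $Y$ to $\Pi$. As $\epsilon\to0$, the volume of this neighborhood tends to a limit that is at most $\HH^n(Y)$. Choosing first $\epsilon$ and then $U$, we see that for every $\delta>0$, the set $Y$ has an open neighborhood $U$ with
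\begin{equation}\label{eq:flat}
\rho(U)\le\frac{n!}{\sqrt k}\big(\Lambda+O_k(\kappa)\big)\HH^n(Y)+\delta.
\end{equation}

\mypar{Rectifiable images.}
Suppose $f$ is face-preserving and $Z=f(S_j)$ is countably $n$-rectifiable of finite measure. Then $Z$ contains finitely many disjoint compact pieces $Y_i$ of $\kappa$-Lipschitz graphs that cover all but measure $\kappa$ of it. Take neighborhoods $U_i$ as in \eqref{eq:flat}, with $\delta$'s of total at most $\kappa$. The compact set $Z\setminus\bigcup U_i$ is covered by finitely many balls whose radii satisfy $\sum t^n=O_k(\kappa)$. Applying \eqref{eq:sum} and letting $\kappa\to0$ gives
\begin{equation}\label{eq:Z}
\HH^n(Z)\ge\frac{\sqrt k}{n!\,\Lambda}.
\end{equation}

\mypar{The general case.}
Finite lower Minkowski content implies finite Hausdorff measure \cite[Chapter 5]{Mat}, so we may assume $\HH^n(S_j)<\infty$. Split $S_j$ into a countably rectifiable part $S'$ and a purely unrectifiable part $S''$.

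Given $\tau>0$, let $\eta=\tau/(2k(1+\tau))$. By Bate's theorem, there is a $1$-Lipschitz map $f_0$ on $\Delta_k$, within $\eta$ of the identity, with $\HH^n(f_0(S''))=0$. Let $f(\bx)$ be the point of $\Delta_k$ nearest to $\by=(1+\tau)f_0(\bx)$. Its coordinates are $(y_i-\theta)_+$, where $\theta$ makes them sum to $1$. Thus
$$\theta\ge\frac{\sum y_i-1}k\ge\frac\tau k-(1+\tau)\eta=(1+\tau)\eta.$$
If $x_i=0$, then $y_i\le(1+\tau)\eta$, so $f$ is face-preserving. It is also $(1+\tau)$-Lipschitz, and $f(S'')$ is null. Hence $f(S_j)$ is countably rectifiable with measure at most $(1+\tau)^n\HH^n(S')$. Letting $\tau\to0$ in \eqref{eq:Z} gives $\HH^n(S')\ge\sqrt k/(n!\Lambda)$.

Finally, $\HH^n(S_j)\ge\HH^n(S')$. Also $\mu_n^-(Y)\ge\HH^n(Y)$ for every compact countably rectifiable set $Y$ \cite[Section 2.13]{AFP}. Exhausting $S'$ by such sets gives $\mu_n^-(S_j)\ge\HH^n(S')$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

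\paragraph{The remaining cases.}
Theorem~\ref{thm:BM} is sharp for all parameters, and being affinely invariant, it holds in every simplex. Theorem~\ref{thm:volume} falls short of a complete answer: it does not give the exact value when $2<k/r<C$ and $r$ does not divide $k$. We have not tried to optimize $C$.

Lemmas~\ref{lem:blocks} and~\ref{lem:lower} show that $\Lambda^2\ge P(k,r)$ for all $j<k$, so Theorem~\ref{thm:proj} identifies the largest projection of the simplex in the three cases of Theorem~\ref{thm:volume}. We conjecture that $\Lambda^2=P(k,r)$ always. By Lemma~\ref{lem:lower}, this would finish the problem.

The conjecture is true for $j=k-1$. Indeed, Cauchy's projection formula gives $\Lambda=\frac{\sqrt k}2\max\|\bu\|_1$ over unit vectors with $\sum u_i=0$, and this equals $\sqrt{\lfloor k/2\rfloor\lceil k/2\rceil}$. The first case not covered here is $k=7$, $j=5$, where our bounds place the optimum between $0.371$ and $0.382$.

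\paragraph{Counting cells.}
Consider a subdivision with vertex set $V_{k,q}$ (rescaled to $\Delta_k$) in which adjacent vertices differ by at most $1$ in each coordinate. Apply Proposition~\ref{prop:span} with $N=q+k$. The monomials coming from one cell have a common divisor of degree at least $q-k$. So at least $\binom{q+k+n}n/\binom{2k+n}n=\Omega_k(q^{k-j})$ cells have $j$ or more colors. What is the exact minimum?

\paragraph{Other polytopes.}
The proof of Proposition~\ref{prop:span} uses the polynomial ring, which is the toric ring of the simplex. Do the toric rings of other polytopes give sharp analogues of Theorem~\ref{thm:BM}?

\end{document}
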